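\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[title]{appendix}
\usepackage[a4paper, total={5.8in, 9.5in}]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{{\bf x}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Thick Arnold tongues up to the critical Stokes number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a particle with inertia $\eps$ in the cellular flow with stream function $\cos x\cos y$, pulled by a constant force $(b,a)$. Levi and Okunev proved that the slope of its drift is a Cantor-like function of $a/b$, rational outside a set of Hausdorff dimension zero. They assumed that the force is small and that the inertia is much smaller still.

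We prove that almost all particles escape in a common direction whenever $0<\eps<1/4$ and $|a|+|b|\ne0,1$. We obtain the Cantor-like dependence and the zero dimension throughout the range $|a|+|b|<1$ in which vortices exist, provided that $\eps<1/4$ and that the \emph{product} of inertia and force is below an absolute constant. Thus weak forces allow every $\eps<1/4$, and one bound on $\eps$ serves all forces in this range. The thresholds $1/4$ and $1$ are both sharp.
\end{abstract}

\section{Introduction and Results}

\subsection{Background}
A small heavy particle in a steady flow, acted on by linear drag and by gravity, obeys
\begin{equation}\label{e:MR}
 \eps\ddot\bx+\dot\bx=\bv(\bx),\qquad \bx=(x,y)\in\R^2 .
\end{equation}
Here $\eps$ is the Stokes number, and $\bv$ is the sum of the fluid velocity and the terminal velocity $(b,a)$ of the particle. For the cellular flow,
\begin{equation}\label{e:v}
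 \bv=(H_y,-H_x)=(b-\cos x\sin y,\ a+\sin x\cos y),\qquad H=\cos x\cos y-ax+by .
\end{equation}
Stommel~\cite{St} observed that for $\eps=0$ many particles stay suspended on closed orbits. Maxey and Corrsin~\cite{MC} found numerically that inertia destroys this suspension. Rubin, Jones and Maxey~\cite{RJM} gave a rigorous analysis for small $\eps$ and forcing parallel to the sides of the cells. The effect depends on the flow: heavy particles can stay suspended in other steady flows, and the curvature of the streamlines plays a role in this~\cite{PPS}.

Oblique forcing was treated by Levi and Okunev~\cite[Theorem~1.1]{LO}. They take $a,b\in[\delta,\gamma]$ with $\gamma$ small, $a\le1.5b$, and $\eps<\eps_0(\delta)$. They show that almost every particle follows a ray, and that the slope $m$ of this ray is a Cantor-like function of $\alpha=a/b$. This function is rational outside a set of Hausdorff dimension zero, and it is exponentially steep at the ends of its plateaus.

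Behind their theorem is a family of circle maps with flat spots. The size of the exceptional set in such families was studied by Boyd~\cite{B}, \'Swi\k{a}tek~\cite{Sw}, Veerman~\cite{V} and Graczyk~\cite{G}. Much finer results are known for piecewise affine models~\cite{LN,JO}. In those works monotonicity in the parameter is part of the setting. For~\eqref{e:MR} it has to be proved, as does the existence of the circle map.

\subsection{Subject of this paper}
We ask for which inertia and which forcing the picture of~\cite{LO} holds. There are two natural limits. The first is $|a|+|b|=1$, where the vortices of $\bv$ disappear. The second is the critical Stokes number $\eps=1/4$, above which unforced particles overshoot the stagnation points and leave their cells (see~\cite{N}).

The argument of~\cite{LO} perturbs a fixed Hamiltonian flow with weak forcing, so it reaches neither limit. Nor does it allow the force to tend to zero at fixed inertia, or the direction of the force to cross a coordinate axis.

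\subsection{Main results}
The existence of the drift needs no perturbative assumption.

\begin{theorem}\label{t:drift}
Let $0<\eps<1/4$ and $|a|+|b|\notin\{0,1\}$. Exclude the initial data on the stable manifolds of the equilibria; these form a countable union of submanifolds of positive codimension in $\R^4$. Every other solution of~\eqref{e:MR},~\eqref{e:v} tends to infinity within a bounded distance of a ray. The direction of the ray does not depend on the solution.
\end{theorem}

For $b>0$ let $m\in[-\infty,\infty]$ be the slope of this ray. We count $\pm\infty$ as rational.

\begin{theorem}\label{t:main}
There is an absolute constant $\gamma>0$ with the following property. Fix
\[
 0<\eps<\tfrac14,\qquad 0<b<1,\qquad \eps b<\gamma ,
\]
and regard $m$ as a function of $\alpha=a/b$ on $I=\{\alpha:\ |\alpha|<2,\ |a|+b<1\}$.
\begin{enumerate}
\item The function $m$ is continuous and non-decreasing. Each of its rational values is taken on a nondegenerate interval (a plateau), and each of its irrational values at one point.
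\item The set $\mathcal C\subset I$ where $m$ is not locally constant consists of the points with irrational $m$ and the endpoints of the plateaus. It has no isolated points, and $\dim_H\mathcal C=0$.
\item Suppose that $b<\gamma$, so that every $\eps\in(0,1/4)$ is allowed. Let $\alpha_0\in I$ be an endpoint of a plateau with finite $m$. Then there is $\kappa>0$ such that
\[
 |\alpha-\alpha_0|<\exp\bigl(-\kappa/|m(\alpha)-m(\alpha_0)|\bigr)
\]
for all $\alpha$ outside the plateau and close enough to $\alpha_0$.
\end{enumerate}
\end{theorem}

By the symmetries of the flow, the range $|\alpha|<2$ covers all directions of forcing. The slope is finite for $|\alpha|\le1$, and it is finite on all of $I$ when $\eps$ is small in terms of $b$. So the two theorems contain the theorem of~\cite{LO}. Neither threshold can be raised.

\begin{proposition}\label{p:sharp}
\begin{enumerate}
\item There is $\eps_1>1/4$ such that for each $\eps\in(1/4,\eps_1)$ there are arbitrarily small $b>0$ with the following property. For all $a$ close to $0$, the drift slopes $1$ and $-1$ both occur on nonempty open sets of initial data.
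\item Let $0<b<1$, and let $I'\subset(-2,2)$ be a nondegenerate compact interval on which $|a|+b>1$. For all small $\eps>0$, the slope $m$ is irrational on a subset of $I'$ of positive measure.
\end{enumerate}
\end{proposition}

We expect parts 1 and 2 of Theorem~\ref{t:main} to hold without the condition $\eps b<\gamma$, but we have not proved this, and we do not compute $\gamma$. The condition enters only through Proposition~\ref{p:family}. We also leave out the case $|a|+|b|=1$, where the equilibria are degenerate.

\subsection{The mechanism}
We use the section and the return map of~\cite{LO}. Three new arguments replace the perturbation analysis.

First, for $\eps\le1/4$ the operator $\eps\,d^2/dt^2+d/dt$ satisfies a comparison principle, which makes certain straight lines into barriers. These lines confine any closed orbit to a region where the streamlines are convex. In that region $H$ cannot have a minimum along an orbit. This excludes trapping.

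Second, monotonicity in $a$ amounts to the positivity of a Melnikov integral. This integral is close to the horizontal displacement of the particle, counted with an increasing weight. The weight may grow by an unbounded factor, and we control its effect by integrating by parts.

Third, for strong forcing we do not have a pointwise contraction of the return map. We show instead that an iterate contracts whenever the rotation number is irrational.

\section{The Hamiltonian flow}\label{s:ham}
We write
\[
 s=\sin x\sin y,\qquad c=\cos x\cos y,\qquad L=\eps\frac{d^2}{dt^2}+\frac d{dt},\qquad
 D\bv=\begin{pmatrix}s&-c\\c&-s\end{pmatrix},
\]
and $\bv\wedge\bw=v_1w_2-v_2w_1$. The letters $C$ and $\kappa$ denote large and small positive constants, which may change from line to line.

The \emph{cells} are the squares cut out by the lines $\cos x=0$ and $\cos y=0$, and $\Omega=(-\frac\pi2,\frac\pi2)^2$. Equation~\eqref{e:MR} is invariant under the shifts by $(\pi,\pi)$ and $(0,2\pi)$. The maps
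\[
 (x,y)\mapsto(x,\pi-y),\qquad (\pi-x,y),\qquad (y+\pi,x)
\]
replace $(b,a)$ by $(b,-a)$, $(-b,a)$ and $(a,b)$ respectively. We call the last map the \emph{swap}. Unless stated otherwise, $b>0$ and $a\ge0$.

In the coordinates $X=x+y$, $\Theta=\pi+x-y$ we have $\Omega=\{|X|<\Theta<2\pi-|X|\}$ and
\begin{equation}\label{e:XT}
\begin{aligned}
 v_1+v_2&=a+b-\sin\Theta,&\qquad s+c&=-\cos\Theta,\\
 v_1-v_2&=b-a-\sin X,& s-c&=-\cos X .
\end{aligned}
\end{equation}
There are no equilibria if $a+b>1$. If $a+b<1$, put
\[
 \Theta_0=\arcsin(a+b),\qquad X_0=\arcsin(b-a),\qquad k=\sqrt{\cos\Theta_0/\cos X_0}\in(0,1],
\]
and $\xi=X-X_0$, $\eta=\Theta-\Theta_0$. Modulo $(0,2\pi)$, the strip $\Pi=\{|x|\le\pi/2\}$ contains two centers and two saddles. The saddles are
\[
 S_1:\ (X,\Theta)=(X_0,\Theta_0),\qquad S_2:\ (X,\Theta)=(\pi-X_0,\pi-\Theta_0),
\]
and $x(S_2)=-x(S_1)>0$. If $a>0$, then $S_1\in\Omega$ and $S_2$ lies in the cell above $\Omega$. If $a=0$, both lie on the top side of $\Omega$. The stable and unstable directions of $S_1$ are $\xi=k\eta$ and $\xi=-k\eta$.

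The next lemma gives a region in which the streamlines are strictly convex.

\begin{lemma}\label{l:convex}
Let $a+b<1$ and $\mathcal D=\{\bx\in\Omega:\ \cos x\ge b,\ \cos y\ge a,\ |\xi|\le k\eta\}$. Then $\mathcal K:=c|\bv|^2-2sv_1v_2$ is positive at each point of $\mathcal D$ where $\bv\ne0$.
\end{lemma}

\begin{proof}
This is clear if $sv_1v_2\le0$, in particular if $xy=0$ or $x>0>y$.

If $x,y>0$, then $v_2\ge\sin x\cos y>0$ and $v_1\le\cos x\,(1-\sin y)$. Hence
\[
 2sv_1\le2\sin x\cos x\sin y\,(1-\sin y)<\sin x\cos x\cos^2y\le cv_2 ,
\]
and $\mathcal K>0$. If $x,y<0$, then $v_1\ge\cos x\,|\sin y|>0$ and $v_2\le\cos y\,(1-|\sin x|)$. In the same way, $2sv_2<cv_1$.

Let $x<0<y$. If $\Theta>\pi/2$, then $c>|s|$ and we are done. Otherwise $|X|<\Theta\le\pi/2$ and $\eta>0$, and by~\eqref{e:XT}
\[
 2\mathcal K=\cos X\,(\sin\Theta-\sin\Theta_0)^2-\cos\Theta\,(\sin X-\sin X_0)^2 .
\]
This is positive if $\xi=0$ or $\Theta=\pi/2$. In the remaining case, $\mathcal K>0$ is equivalent to $k^2\eta^2\,\Psi(X,X_0)>\xi^2\,\Psi(\Theta,\Theta_0)$, where
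\[
 \Psi(u,u')=\frac{(u-u')^2\cos u\cos u'}{(\sin u-\sin u')^2}
 =h^2\cot^2h-h^2\tan^2\frac{u+u'}2,\qquad h=\frac{|u-u'|}2 .
\]
The last expression decreases in $h$ and in $|u+u'|$. Since $|\xi|\le k\eta\le\eta$ and $|X+X_0|<\Theta+\Theta_0$, we get $\Psi(X,X_0)>\Psi(\Theta,\Theta_0)>0$, and the inequality follows.
\end{proof}

\section{From particle dynamics to a circle map}

\subsection{Reduction to a planar flow}
The following proposition is proved in Appendix~\ref{a:reduction}.

\begin{proposition}\label{p:reduction}
Let $0<\eps<1/4$, and let $a,b$ be arbitrary. There is a vector field $\bw$, of class $C^1$ in $(\bx,a,b)$, whose orbits are exactly the solutions of~\eqref{e:MR} with velocity bounded on $\R$. Every solution of~\eqref{e:MR} converges exponentially to one of them. Moreover:
\begin{enumerate}
\item We have $\bv=(1+\eps D\bw)\bw$ and
\[
 D\bw=\begin{pmatrix}\tau+p&-r\\r&\tau-p\end{pmatrix},\qquad \|D\bw\|\le2,\qquad |\tau|\le4\eps,\qquad \tau\ge-0.6 .
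\]
Along the orbits,
\begin{equation}\label{e:ric}
 \eps\dot p+(1+2\eps\tau)p=s,\quad \eps\dot r+(1+2\eps\tau)r=c,\quad \eps\dot\tau+\tau=\eps(r^2-p^2-\tau^2).
\end{equation}
\item We have $|\partial_a\bw|,|\partial_b\bw|\le2$. Along the orbits, $\bz=\partial_a\bw$ satisfies
\begin{equation}\label{e:z}
 \eps\dot\bz+(1+\eps D\bw)\bz=(0,1),\qquad |\bz-(0,1)|\le4\eps .
\end{equation}
\item For each $n$ and all sufficiently small $\eps$, the field $\bw$ is $C^n$ in $(\bx,a,b)$ for $|a|,|b|\le2$, and $\|\bw-\bv\|_{C^n}\le C_n\eps$.
\end{enumerate}
\end{proposition}

From now on, orbits are orbits of $\bw$. Since $|\bv-\bw|\le2\eps|\bw|\le|\bw|/2$, the two fields have the same zeros. At a zero they have the same eigenvectors, and an eigenvalue $\mu$ of $D\bv$ becomes $(-1+\sqrt{1+4\eps\mu})/(2\eps)$. So the centers become sources. The saddles remain saddles, and their eigenvalues $\lambda_s<0<\lambda_u$ satisfy
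\begin{equation}\label{e:nu}
 1<\nu:=|\lambda_s|/\lambda_u=(1+\eps\lambda_u)/(1+\eps\lambda_s)\le1+8\eps .
\end{equation}

Here is the comparison principle.

\begin{lemma}\label{l:barrier}
Let $0<\eps\le1/4$. Suppose that $\dot u$ is bounded on $(-\infty,t_0]$ and that $Lu=fu+g$ there, with $f,g$ continuous, $|f|\le1$ and $g$ bounded. If $u(t_0)=0$, then $\dot u(t_0)=\int_{-\infty}^{t_0}g\,d\mu$, where the measure $\mu$ has positive density and total mass between $(1+\eps)^{-1}$ and $(1-2\eps)^{-1}$.
\end{lemma}

\begin{proof}
The interval $[-2,1]$ is forward invariant for $\eps\dot q+q+\eps q^2=f$. So this equation has a solution on $(-\infty,t_0]$ with values in $[-2,1]$. The function $h=\dot u-qu$ grows at most linearly and satisfies $\eps\dot h+(1+\eps q)h=g$. Integrate this equation from $-\infty$ to $t_0$.
\end{proof}

The lemma applies to $u=x-x_*$ with $g=v_1(x_*,y(t))$, and likewise to $u=y-y_*$. In particular,
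\begin{equation}\label{e:sides}
 \frac b{1+\eps}\le w_1\le\frac b{1-2\eps}\ \text{ if }\cos x=0,\qquad
 \frac a{1+\eps}\le w_2\le\frac a{1-2\eps}\ \text{ if }\cos y=0 .
\end{equation}
Thus an orbit never returns to a cell that it has left.

By a \emph{trap} we mean a bounded forward invariant set with nonempty interior. The main step towards Theorem~\ref{t:drift} is the next statement, proved in Appendix~\ref{a:trap}.

\begin{proposition}\label{p:notrap}
Let $0<\eps<1/4$, $b>0$, $a\ge0$ and $a+b\ne1$. The flow of $\bw$ on $\R^2$ has no periodic orbits and no cycles of separatrices. Every bounded forward orbit tends to an equilibrium, and there are no traps.
\end{proposition}

\begin{corollary}\label{c:once}
Suppose that an orbit arc starts on the boundary of a cell, or of $\Pi$, and stays in that region. Then it meets each transversal segment in the interior of the region at most once.
\end{corollary}

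\begin{proof}
Otherwise a piece of the arc and a piece of the segment bound a disc in the interior of the region. This disc either is a trap or contains the whole past of the arc. Both are impossible.
\end{proof}

\subsection{Poincar\'e map}\label{s:P}
A \emph{crossing} is an orbit arc that starts on the left side of $\Pi$ and either ends on the right side or tends to a saddle in $\Pi$. In the first case we call it a \emph{passage}.

Suppose that a passage exists. Its vertical translates cut $\Pi$ into bounded pieces. By Proposition~\ref{p:notrap}, each orbit in $\Pi$ then reaches the right side or tends to an equilibrium. Define $P=P_a$ by letting the passage from $(-\frac\pi2,y)$ end at $(\frac\pi2,P(y)+\pi)$. The map $P$ is increasing and commutes with the shift by $2\pi$. It is undefined at the \emph{singular points}, whose orbits tend to saddles.

\medskip\noindent\textbf{If $a+b<1$, there are one or two singular points modulo $2\pi$.}
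If both stable separatrices of a saddle started on the left side, they would enclose a trap. So each saddle gives at most one singular point. If there were none, the passages would fill $\Pi$ and leave no room for the equilibria.

\medskip\noindent\textbf{Each singular point is a jump.}
As $y$ tends to a singular point from one side, the passage converges to a chain of separatrices. This chain is a finite simple arc, because there are no cycles. The chains for the two sides leave the first saddle in opposite directions. If they had the same endpoint, they would enclose a trap.

\medskip
Let $Q=Q_a$ be the inverse of $P$, extended by constants over the \emph{gaps} in the image of $P$. It is continuous and non-decreasing. It also depends continuously on $a$, since $P_a(y)$ does so at nonsingular $y$. Such a map has a translation number $\operatorname{rot}Q$, which depends continuously and monotonically on $Q$ and satisfies $|Q^n(y)-y-n\operatorname{rot}Q|\le2\pi$. Hence every unbounded forward orbit stays within a bounded distance of a ray of slope
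\begin{equation}\label{e:m}
 m=1-\pi^{-1}\operatorname{rot}Q .
\end{equation}

\subsection{The family of circle maps}
Fix $b$ and $\eps$, and let $\mathcal A$ be the set of $a\in bI$ for which a passage exists. This set is open and symmetric. It contains $0$, where the line $y=-\pi/2$ gives a passage. The next proposition is proved in Section~\ref{s:mono}.

\begin{proposition}\label{p:family}
There is $\gamma>0$ such that the following holds under the assumptions of Theorem~\ref{t:main}.
\begin{enumerate}
\item There is $\kappa>0$ such that $Q_{a'}\le Q_a-\kappa(a'-a)$ whenever $[a,a']\subset\mathcal A$.
\item Each $a\in\mathcal A$ with irrational $m$ has a neighborhood on which $(P^n)'\le Ce^{-\kappa n}$ for all $n$, with constants depending on the neighborhood. If $b<\gamma$, this holds for every $a\in\mathcal A$.
\end{enumerate}
\end{proposition}

\subsection{Proofs of the theorems}

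\begin{proof}[Proof of Theorem~\ref{t:drift}]
By symmetry, let $b>0$ and $a\ge0$. The eigenvalues of an equilibrium in $\R^4$ solve $\eps\lambda^2+\lambda=\pm\mu$, with $\mu\ne0$ real or imaginary. So each equilibrium is hyperbolic and has an unstable direction. By Propositions~\ref{p:reduction} and~\ref{p:notrap}, a solution outside the stable manifolds is asymptotic to an unbounded orbit.

If a passage exists, this orbit follows a ray of slope~\eqref{e:m}. If not, then by~\eqref{e:sides} it stays in two adjacent vertical strips and $y\to+\infty$. It then follows a vertical ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By~\eqref{e:m} and Proposition~\ref{p:family}, $m$ is continuous and non-decreasing on each component of $\mathcal A$.

Let $a_*\in bI$ be an endpoint of a component. For $a=a_*$ some orbit escapes vertically inside $\Pi$. So the heights of the passages tend to infinity as $a\to a_*$. By~\eqref{e:sides} these heights are at most $\pi|m|+4\pi$, and therefore $|m|\to\infty$. Since $m\ge0$ for $a\ge0$, monotonicity excludes a left endpoint $a_*>0$. Hence $\mathcal A$ is an interval, and $m:I\to[-\infty,\infty]$ is continuous and non-decreasing.

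Suppose that $\operatorname{rot}Q_a=2\pi i/j$. The function $Q_a^j(y)-y-2\pi i$ is not identically zero, because $Q_a$ has a flat spot. If it is positive somewhere, then $\operatorname{rot}Q\ge2\pi i/j$ for nearby parameters, and by monotonicity equality holds to the right of $a$. If it is negative somewhere, equality holds to the left of $a$. So all plateaus are nondegenerate, and $\mathcal C$ has no isolated points.

Let $U$ be a compact interval on which the bound in Proposition~\ref{p:family}(2) holds. By Lemma~\ref{l:close} below, for large $n$ each point of $U$ is within $Ce^{-\kappa n}$ of a plateau with denominator at most $2n$. There are $O(n^2)$ such plateaus near $U$. So the points of $U$ with irrational $m$ are covered by $O(n^2)$ intervals of length $Ce^{-\kappa n}$, and they form a set of Hausdorff dimension zero. (This way of counting is that of~\cite[Section~4]{LO}.) Countably many intervals $U$ cover all points with irrational $m$. Parts 1 and 2 follow.

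For part 3, let $q$ be the denominator of $m(\alpha_0)$ and let $\Delta=|\alpha-\alpha_0|$. Apply Lemma~\ref{l:close} at the midpoint of $\alpha_0$ and $\alpha$, with $n$ a large multiple of $|\log\Delta|$. It gives a point strictly between them at which $m$ has denominator at most $2n$. Therefore $|m(\alpha)-m(\alpha_0)|\ge1/(2nq)>\kappa/|\log\Delta|$.
\end{proof}

The finiteness claims after Theorem~\ref{t:main} follow from Lemma~\ref{l:small}(1) below and from the fact that $m=1$ when $a=b$, by the swap.

\section{Circle maps with flat spots}\label{s:circle}
In this section $P$ is an increasing map of degree one of $\R/2\pi\mathbb Z$. Its singular set $\Sigma$ consists of one or two jumps, and $Q$ is its continuous inverse.

\begin{lemma}\label{l:close}
Assume part 1 of Proposition~\ref{p:family}, and let $(P_a^n)'\le Ce^{-\kappa n}$ for $a$ in a compact interval $U\subset\mathcal A$. Then for large $n$ each $a\in U$ is within $C'e^{-\kappa n}$ of a parameter at which $m$ is rational with denominator at most $2n$.
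\end{lemma}

\begin{proof}
The image of $P_a^n$ consists of at most $2n$ arcs, of total length at most $\delta=2\pi Ce^{-\kappa n}$. Take an infinite forward orbit of $P_a$. Two of its points with indices in $[n,3n]$ lie in the same arc. Hence $|Q_a^j(y)-y-2\pi i|\le\delta$ for some $y$, some integer $i$ and some $1\le j\le2n$. By Proposition~\ref{p:family}(1), for a suitable constant $C_1$,
\[
 Q^j_{a+C_1\delta}(y)\le y+2\pi i\le Q^j_{a-C_1\delta}(y).
\]
So $y$ is periodic for some parameter in between, and there $m=1-2i/j$.
\end{proof}

Next we obtain contraction from the jumps alone. For one flat spot and $\log P'$ of bounded variation, this idea is due to Veerman~\cite{V}. Here the variation is infinite, and the images of one gap may come very close to the other singular point. We deal with this by changing gaps at the closest approach.

\begin{lemma}\label{l:denjoy}
There is an absolute constant $\theta>0$ with the following property. Let $P$ be $C^2$ with $P'>0$ off $\Sigma$. Suppose that at each $y_i\in\Sigma$ both one-sided limits of $(y-y_i)P''/P'$ exist and lie in $(0,\theta)$. If the rotation number is irrational, then $\sup(P^q)'<1/2$ for some $q$.
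\end{lemma}

\begin{proof}
The constants $C,\kappa$ may depend on $P$. Poincar\'e's semiconjugacy for $Q$ is a continuous monotone map $h$ onto $\R/\mathbb Z$ with $h\circ P=h+\omega$, where $\omega$ is irrational. It sends the gap of $y_i$ to the point $h(y_i)+\omega$.

The forward images of a gap are disjoint, so they contain each singular point at most once. We can therefore choose a closed interval $U^i_0$ in the gap of $y_i$ whose images $U^i_j=P^j(U^i_0)$ all avoid $\Sigma$. Their lengths tend to zero. Choose $y^i_j\in U^i_j$ with $P'(y^i_j)=|U^i_{j+1}|/|U^i_j|$. We claim that
\begin{equation}\label{e:mv}
 \dist(y^i_j,\Sigma)\ge\kappa|U^i_j| .
\end{equation}
It suffices to consider short intervals near $\Sigma$. There $P'/\dist(\cdot,\Sigma)^{\theta'}$ increases with the distance to $\Sigma$, for some $\theta'>0$. The mean of $P'$ over $U^i_j$ is at least half of its value at the midpoint. So the distance from $y^i_j$ to $\Sigma$ is at least $2^{-1/\theta'}$ times that of the midpoint, which proves~\eqref{e:mv}.

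Let $q$ be the denominator of a convergent of $\omega$. Let $\delta$ be the least of the distances $\dist(y^i_j,\Sigma)$ over all $i$ and all $j<q$. Say that it is the distance from $y^i_l$ to $y_{i'}$. Put
\[
 \hat y_j=y^i_j\quad(0\le j\le l),\qquad \hat y_j=y^{i'}_{j-l-1}\quad(l<j<q).
\]
No point $y^i_j$ with $j<q$ lies between $y^i_l$ and $y_{i'}$, so $|h(y^i_l)-h(y_{i'})|\le2/q$. The points $h(\hat y_j)$ are thus within $2/q$ of $q$ consecutive points of a rotation orbit. It follows that in any arc, the number of points $\hat y_j$ differs by at most an absolute constant $C_0$ from the number of points of any $P$-orbit of length $q$. As in the Denjoy--Koksma inequality, the sums of a function $f$ over these two sets differ by at most $C_0\Var f$.

Take $f=\max\bigl(\log P',\ \min_j\log P'(\hat y_j)\bigr)$. Then $\Var f\le C+4\theta|\log\delta|$. Hence
\[
 \sup(P^q)'\le C\delta^{-4C_0\theta}\prod_{j<q}P'(\hat y_j)\le C\delta^{-4C_0\theta}\,|U^i_l|\,|U^{i'}_{q-l-1}| .
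\]
Choose $\theta=1/(8C_0)$. By~\eqref{e:mv}, the right side is at most $C|U^i_l|^{1/2}|U^{i'}_{q-l-1}|$, which tends to zero as $q\to\infty$.
\end{proof}

\section{Monotonicity and contraction of the return map}\label{s:mono}
Let $\bx(t)$, $0\le t<T$, be a crossing, with $T=\infty$ if it tends to a saddle. Let $x_*$ be its final abscissa, and put
\[
 d=x_*-x,\qquad J(t)=\exp\Bigl(-2\int_0^t\tau\,dt'\Bigr),\qquad N=\int_0^TJ\,\bw\wedge\bz\,dt .
\]
If $T=\infty$, then $J|\bw|$ and $Jd$ decay exponentially. For a passage, Liouville's formula gives
\begin{equation}\label{e:Pprime}
 P'=\frac{\dot x(0)}{J(T)\,\dot x(T)} .
\end{equation}

Now vary $a$, and let the crossing keep its endpoint on the right side, or keep tending to its saddle. We have $\frac d{dt}(J\,\bw\wedge\partial_a\bx)=J\,\bw\wedge\bz$, and $J\,\bw\wedge\partial_a\bx$ vanishes at $t=T$. So the starting point moves with speed
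\begin{equation}\label{e:mel}
 \partial_a y(0)=-N/\dot x(0).
\end{equation}
We estimate $N$ in two regimes.

\begin{lemma}[Weak forcing]\label{l:weak}
There are $b_0\in(0,1/3)$ and $\kappa>0$ such that the following holds for $0<\eps<1/4$, $b\le b_0$ and $0<a\le2b$. Every crossing has $N\ge\kappa b$, and every passage has $P'\le e^{-\eps}$.
\end{lemma}

\begin{lemma}[Small inertia]\label{l:small}
For each $b_0>0$ there are $\eps_0,\kappa,C>0$ such that the following holds for $\eps<\eps_0$, $b_0\le b<1$, $0<a\le2b$ and $a+b\ne1$.
\begin{enumerate}
\item Passages exist, every crossing has length at most $C$, and $|m-a/b|\le C\eps$.
\item On every crossing, $J(t')\ge e^{-C\eps}J(t)$ for $t'\ge t$.
\item Every crossing has $N\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:family}]
Take $b_0$ from Lemma~\ref{l:weak} and a sufficiently small $\eps_0$ from Lemma~\ref{l:small}, and put $\gamma=b_0\eps_0$. Then one of the two lemmas applies. By~\eqref{e:sides},~\eqref{e:mel} and reflection, $\partial_ay(0)\le-\kappa$ for all crossings with $a\ne0$.

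Fix $y$ and put $F(a)=Q_a(y)$. Where $F(a)$ is nonsingular and $a\ne0$, we have $F'(a)\le-\kappa$. The singular points are given by countably many $C^1$ functions $g_i(a)$, one for each saddle in $\Pi$, defined on open sets. They satisfy $g_i'\le-\kappa$ for $a\ne0$. All but countably many points of the set $\{F=g_i\}$ are accumulated by this set from the right. So the lower right Dini derivative of the continuous function $F$ is at most $-\kappa$ outside a countable set. This implies part 1.

For $b\le b_0$, part 2 follows from Lemma~\ref{l:weak}, by continuity when $a=0$. Let $b>b_0$ and let $m$ be irrational, so that $a\ne0$. By~\eqref{e:nu}, the saddles have no resonances of order less than $1/(8\eps)$. For small $\eps_0$, Proposition~\ref{p:reduction}(3) and Sternberg's theorem~\cite{Ste} therefore make them $C^2$-linearizable.

On either side of a singular point $y_i$, the map $P$ is then a composition of $C^2$ diffeomorphisms and $j$ maps $u\mapsto u^\nu$. Here $1\le j\le C$, by Lemma~\ref{l:small}(1). So $(y-y_i)P''/P'\to\nu^j-1\in(0,\theta)$, and Lemma~\ref{l:denjoy} gives $q$ with $\sup(P^q)'<1/2$.

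It remains to see that this bound persists. Extend $P_a'(y)$ by zero at the singular points. It is then continuous in $(y,a)$: passages near a singular point stay long near a saddle, where $\tau<0$, so $J(T)\to\infty$ by Lemma~\ref{l:small}(2). Hence $\sup(P_a^q)'=\max_y\prod_{j=1}^qP_a'(Q_a^jy)$ is continuous in $a$. This proves part 2.
\end{proof}

\subsection{Weak forcing}
Here we prove Lemma~\ref{l:weak}. All constants are independent of $\eps\in(0,1/4)$, and $o(1)$ refers to $b\to0$, uniformly in $\eps$.

\medskip\noindent\textbf{The corners.}
Modulo $(0,2\pi)$, the vertices of cells in $\Pi$ are
\[
 V_1=(-\tfrac\pi2,-\tfrac\pi2),\quad V_2=(\tfrac\pi2,-\tfrac\pi2),\quad V_3=(\tfrac\pi2,\tfrac\pi2),\quad V_4=(-\tfrac\pi2,\tfrac\pi2).
\]
Without forcing, the edges lead from $V_i$ to $V_{i+1}$, cyclically. The saddles $S_1$ and $S_2$ are within $Cb$ of $V_4$ and $V_3$. A \emph{box} is a square of small fixed side $\beta$ centered at a vertex. Put $q_{1,2}=\tau\pm p$. Then
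\begin{equation}\label{e:vel}
 \ddot x=q_1\dot x-r\dot y,\qquad \ddot y=r\dot x+q_2\dot y,\qquad
 \eps\dot q_{1,2}+q_{1,2}+\eps q_{1,2}^2=\pm s+\eps r^2 .
\end{equation}

In a box, $|\bw|\le C(\beta+b)$. Since $\|D\bw\|\le2$, for small $\beta$ and $b$ an orbit in a box has just spent a long time where $|c|$ and $1-|s|$ are small. As $1+2\eps\tau\ge0.7$, equation~\eqref{e:ric} makes $r$ small during most of that time. The last equation in~\eqref{e:vel}, with $|q_{1,2}|\le2$, then gives
\begin{equation}\label{e:box}
 q_1\ge\tfrac12,\ q_2\le-\tfrac12\ \text{ in the boxes at }V_1,V_3;\qquad
 q_1\le-\tfrac12,\ q_2\ge\tfrac12\ \text{ in those at }V_2,V_4 ,
\end{equation}
and $|r|\le0.01$ in all boxes. So during a visit to a box, the larger component of the velocity first decays exponentially and then grows exponentially. The visit has bounded length.

\medskip\noindent\textbf{Crossings stay near the edges.}
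We first show that $|c|$ does not increase along the unforced field $\bw^0$. The cell $\Omega$ is invariant for $\bw^0$, and $r>0$ in it by~\eqref{e:ric}. Also $\mathcal K>0$ away from the center, because $sv_1v_2=-s^2c$. Put $W=\dot\bx\wedge\ddot\bx=r|\dot\bx|^2-2p\dot x\dot y$. By~\eqref{e:W} below, $\dot c=-\eps W$, and $\dot W>0$ at the zeros of $W$ on a nonconstant orbit.

If $W<0$ at some time, then $W<0$, and hence $\dot x\dot y\ne0$, at all earlier times. The backward orbit then converges to an equilibrium with a smaller value of $c$, that is, to a vertex. This is impossible, since the unstable separatrices of the vertices are edges. So $\dot c\le0$ in $\Omega$, and the other cells follow by symmetry.

As $|\bw-\bw^0|\le Cb$, along the forced flow we get $\frac d{dt}|c|\le Cb|\nabla c|$. Where $b\le|c|\le\sqrt b$, we have $|\bv-(b,a)|=|\nabla c|\ge\sqrt b$, and so $\frac d{dt}|c|\le Cb|\bw|$.

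Follow an orbit from its entry into a cell, for as long as it stays in the cell and $|c|\le\sqrt b$. It runs through the edges and boxes in cyclic order, and by Corollary~\ref{c:once} it passes the middle of each edge at most once. So its length is bounded, and $|c|\le Cb<\sqrt b$. This applies in each cell. Hence $|c|\le Cb$ along every crossing.

For the past of a crossing, \eqref{e:sides} and $\|D\bw\|\le2$ give $|c|\le|x+\frac\pi2|\le be^{2|t|}$. In~\eqref{e:ric}, $r$ relaxes at a rate of at least $0.7/\eps\ge2.8$. Hence $|r|\le Cbe^{2|t|}$ for $t\le0$, and $|r|\le Cb$ for $t\ge0$. Since $|r|\le2$, we may raise these bounds to the power $0.95$. The components of~\eqref{e:z} are
\[
 \eps\dot z_1+(1+\eps q_1)z_1=\eps rz_2,\qquad \eps\dot z_2+(1+\eps q_2)z_2=1-\eps rz_1\ge1-8\eps^2 .
\]
They relax at a rate of at least $1/(2\eps)>2$. So along the crossing
\begin{equation}\label{e:rz}
 |r|\le Cb,\qquad |z_1|\le C\eps b^{0.95},\qquad e^{-C\eps}\le z_2\le1+4\eps .
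\end{equation}

We now decrease $\beta$ so that $|r\dot y|\le b/100$ whenever the crossing is in a box. We record three facts.
\begin{itemize}
\item Each run along an edge takes time at most $C$. Each complete visit to a box takes time at least $\kappa|\log b|$, because the distance $u$ to the line of the incoming edge starts at $O(b)$ and satisfies $|\dot u|\le2u+4b$.
\item Along the vertical edges, $|\dot x|\le Cb$.
\item In the boxes at $V_1$ and $V_2$ we have $\dot x\ge(b+\cos x)/2$. This follows from $b+\cos x\,|\sin y|=v_1=(1+\eps q_1)\dot x-\eps r\dot y$.
\end{itemize}

\noindent\textbf{The weight.}
By~\eqref{e:ric}, $-\tau\ge\eps\dot\tau+\eps(p^2-r^2)$. In the boxes $p^2\ge1/4$. The first fact therefore gives $\kappa_1>0$ such that
\begin{equation}\label{e:Jgrow}
 J(t')\ge J(t)\,e^{\kappa_1\eps(t'-t)-C\eps}\qquad(t'\ge t).
\end{equation}
A passage has $T\ge\frac12|\log b|$, and $\dot x(0)/\dot x(T)\le e^{C\eps}$ by~\eqref{e:sides}. So~\eqref{e:Pprime} gives $P'\le e^{-\eps}$ for small $b$.

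To estimate $N$, put
\[
 G(t)=e^{-C_1\eps}\inf_{t'\ge t}J(t')e^{-\kappa_1\eps(t'-t)},\qquad E=(b^{0.9}|\dot y|-\dot x)^+ .
\]
Then $\kappa_1\eps G\le\dot G\le C\eps G$ almost everywhere. For a large constant $C_1$, \eqref{e:rz} and~\eqref{e:Jgrow} give $\kappa\eps J\le Jz_2-G\le C\eps G$. Hence $J|z_1|\le b^{0.9}(Jz_2-G)$ for small $b$, and
\[
 J\,\bw\wedge\bz\ge G\dot x+(Jz_2-G)(\dot x-b^{0.9}|\dot y|)\ge G\dot x-C\eps GE .
\]
Integration by parts yields
\begin{equation}\label{e:Nweak}
 N\ge G(0)d(0)+\eps\int_0^TG\,\bigl(\kappa_1d^+-C(d^-+E)\bigr)\,dt .
\end{equation}
Here $G(0)\ge\kappa$, and $d(0)\ge b$ because $\cos x\ge b$ at the saddles. It suffices to show that the integral is nonnegative.

By~\eqref{e:box}, the stable separatrix that reaches $S_1$ from the left has $\dot x\ge|\dot y|$ in its box. So it starts on the left side of $\Pi$ inside that box, and it is the only crossing that tends to $S_1$. On it $d^-=E=0$, as required.

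Every other crossing has $d^-\le Cb$. We cut it at the times when $x=0$ into \emph{left} and \emph{right stretches}.

\medskip\noindent\textbf{A left stretch $[t',t'']$.}
Here $d\ge1$ and $t''-t'\ge\kappa|\log b|$. Until the orbit reaches the box at $V_1$, we have $|\dot x|\le Cb+Ce^{-(t-t')/2}$, by~\eqref{e:vel}, \eqref{e:box} and the second fact. Afterwards $\dot x>0$. So $E\le Cb^{0.9}+Ce^{-(t-t')/2}$. Since $G$ increases, Chebyshev's integral inequality gives
\[
 \int_{t'}^{t''}GE\,dt\le\Bigl(Cb^{0.9}+\frac C{t''-t'}\Bigr)\int_{t'}^{t''}G\,dt=o(1)\int_{t'}^{t''}G\,dt .
\]

\noindent\textbf{A right stretch $[t',t'']$.}
By the third fact, the orbit spends time at most $C|\log b|$ in the box at $V_2$. In that box
\[
 \frac d{dt}\log\bigl(J\dot x^{4/5}\bigr)=-\frac{q_1}5-q_2-\frac{4r\dot y}{5\dot x}\le\frac25-\frac12+\frac1{50}<0 .
\]
Until the orbit reaches the box at $V_3$, we thus have $G\le Cb^{-4/5}G(t')$ and $d^-+E\le Cb^{0.9}$. This part contributes $o(1)G(t')$ to $\int G(d^-+E)\,dt$.

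In the box at $V_3$ we have
\begin{equation}\label{e:dminus}
 d^-\le C(|\dot x|+b|\dot y|).
\end{equation}
For a passage $d^-=0$. Otherwise $x_*$ is the abscissa of the saddle in this box. In the box $\partial_xv_1\ge1/2$, and $|\partial_yv_1|\le Cb$ on the line $x=x_*$. The distance to the saddle is at most $C|\bw|$. So $|d|\le2|v_1|+Cb|\bw|$, and $|v_1|\le2|\dot x|+Cb|\dot y|$ gives~\eqref{e:dminus}.

While $|\dot x|\le b^{0.9}|\dot y|$ in this box, we have $d^-+E\le Cb^{0.9}|\dot y|$ and
\[
 \frac d{dt}\log(J|\dot y|)=-q_1+r\dot x/\dot y\le-\tfrac13 .
\]
This part again contributes $o(1)G(t')$. Once $|\dot x|\ge b^{0.9}|\dot y|$, this inequality persists in the box by~\eqref{e:vel}, and $|\dot x|$ grows at a rate of at least $1/3$. If $\dot x>0$, the orbit leaves $\Pi$, and $d^-=E=0$. If $\dot x<0$, then $d^-+E\le C|\dot x|$, and the orbit returns to $x=0$ along a horizontal edge. This contributes at most $CG(t'')$, and another left stretch follows.

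\medskip
Finally, $G(t')$ is at most $C\int G\,dt$ over the preceding left stretch, and $G(t'')$ is $o(1)\int G\,dt$ over the following one. Summing over all stretches gives
\[
 \int_0^TG(d^-+E)\,dt=o(1)\int_0^TGd^+\,dt .
\]
With~\eqref{e:Nweak}, this proves Lemma~\ref{l:weak}.\qed

\subsection{Small inertia}
Here we prove Lemma~\ref{l:small}. Constants may depend on $b_0$. They must not depend on $1-a-b$, although the equilibria degenerate as $a+b\to1$.

\medskip\noindent\textbf{Length.}
On a line $X=\mathrm{const}$, the component $w_1+w_2$ is $C^2$-close to $a+b-\sin\Theta$, so it has at most two zeros per period. The same holds for $w_1-w_2$ on the lines $\Theta=\mathrm{const}$. Consider an arc in $\Pi$ that starts on the left side and satisfies $|y-y(0)|\le10/b_0$. By Corollary~\ref{c:once}, it meets each of these lines at most $C$ times. Hence
\begin{equation}\label{e:crofton}
 \text{its length inside any disc of radius $R$ is at most $CR$.}
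\end{equation}
Since $|\dot H|=|\bv\wedge\bw|\le2\eps|\bw|^2$, the function $H$ changes by at most $C\eps$ along the arc. So $b|y-y(0)|\le2+\pi a+C\eps<9$, and the bound $10/b_0$ is never reached. Thus all but countably many orbits from the left side are passages. They have $|b(y(T)-y(0))-\pi a|\le C\eps$. This proves part 1.

\medskip\noindent\textbf{The weight almost increases.}
Let $\phi$ be the angle of the velocity. By Hopf's secant argument for a simple arc, $\phi(t')-\phi(t)$ is the sum of the angles swept by the arc as seen from its two endpoints. The line $X=\mathrm{const}$ through either endpoint is met at most $C$ times. So $|\phi(t')-\phi(t)|\le C$.

We have $\dot\phi=r-p\sin2\phi$, and hence $r^2-p^2\le2r\dot\phi$. By~\eqref{e:ric},
\[
 \tau\le-\eps\dot\tau+2\eps r\dot\phi .
\]
Integrate the last term by parts, using $|\dot r|\le C|\bw|$ and the bound on the length. This gives $\int_t^{t'}\tau\le C\eps$, which is part 2.

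Let $J^*(t)=\max_{[0,t]}J$, and let $\ell(t)$ be the length of the crossing after time $t$. By part 2 and~\eqref{e:z}, $J\,\bw\wedge\bz\ge J^*(\dot x-C\eps|\bw|)$. So
\begin{equation}\label{e:Nsmall}
 N\ge f(0)+\int_0^Tf\,dJ^*,\qquad f=d-C\eps\ell .
\end{equation}

\noindent\textbf{Passages.}
Let $t_1$ be the first time when $d=b/10$. Before $t_1$ we have $f\ge b/20$. After $t_1$ we have $f\ge-C\eps$ and $\dot x\ge b/(1+\eps)-2d\ge b/2$, so $T-t_1\le1$ and $J^*(T)\le2J^*(t_1)$. Therefore $N\ge(b/20-C\eps)J^*(t_1)\ge\kappa$.

\medskip\noindent\textbf{Crossings that tend to $S_1$.}
Now $a+b<1$. Put $\rho=\cos X_0$, which is unchanged by the swap. Since $\dot p,\dot r,\dot\tau=O(|\bw|)$, equations~\eqref{e:ric} and~\eqref{e:XT} give
\begin{equation}\label{e:local}
\begin{gathered}
 (1+2\eps\tau)(p+r)=-\cos\Theta+O(\eps|\bw|),\qquad (1+2\eps\tau)(p-r)=-\cos X+O(\eps|\bw|),\\
 |\tau|\le C\eps\bigl(|\cos X\cos\Theta|+|\bw|\bigr).
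\end{gathered}
\end{equation}

Take the stable separatrix of $S_1$ that comes from $\eta<0$. Follow it backward for as long as it lies in $\overline\Omega$ or satisfies $|\eta|\le\rho/10$. We claim that $\dot\Theta>0$ and $0<\sigma<2$ on this piece, where $\sigma=\dot X/\dot\Theta$.

Near the saddle $\sigma$ is close to $k$. While the claim holds, we have $|\xi|\le2|\eta|$ and $|\bw|\le C|\eta|\le C\cos\Theta$. Also $\cos X\ge\frac12\cos\Theta$. Indeed, $|X|\le\Theta$ in $\overline\Omega$, and for $|\eta|\le\rho/10$ we have $\cos X\ge0.8\rho$ and $\cos\Theta\le1.1\rho$. From $\dot\sigma=(p+r)-(p-r)\sigma^2$ we get
\[
 (1+2\eps\tau)\dot\sigma=\sigma^2\cos X-\cos\Theta+O(\eps\cos\Theta).
\]
This is negative at $\sigma=0$ and positive at $\sigma=2$, which proves the claim.

So this separatrix has $\dot x\ge|\dot y|$. It enters $\Omega$ at a point with $|X|=\Theta$, which by~\eqref{e:sides} lies on the left side. The other stable separatrix stays in $\Omega$, since otherwise the two would enclose a trap. This description did not use $b\ge b_0$ or $a\le2b$; it holds for all $a,b>0$ with $a+b<1$.

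On the crossing that tends to $S_1$ we now have $\bw\wedge\bz\ge\dot x/2$. Hence $N\ge\kappa\,d(0)\ge\kappa b$.

\medskip\noindent\textbf{Crossings that tend to $S_2$.}
Here $\rho/2\le x_*\le C\rho$. After the swap, the description above applies to the end of the crossing. Call the part $t\ge t_1$ on which $|\eta|\le\rho/10$, in the swapped coordinates, the \emph{tail}. On the tail, $\ell$ is comparable to $|\eta|$, and
\[
 |\bw|\ge\kappa(\sin\Theta_0-\sin\Theta)\ge\kappa\ell\cos\Theta,\qquad |\tau|\le C\eps\cos\Theta\le C\eps|\bw|/\ell .
\]
Hence $J^*\le J^*(t_1)\,(\ell(t_1)/\ell)^{C\eps}$. Since $|f|\le2\ell$,
\begin{equation}\label{e:tail}
 \int_{t_1}^\infty|f|\,dJ^*\le2\int_{t_1}^\infty\bigl(J^*-J^*(t_1)\bigr)|\bw|\,dt\le C\eps\rho\,J^*(t_1).
\end{equation}

We return to the original coordinates and claim that $\ell\le2d+C\rho$ on the whole crossing. This needs proof only for small $\rho$. In that case $b-a\ge1-\rho^2$, and~\eqref{e:XT} gives $v_1\ge|v_2|-\rho^2$. So $|\bw|\le2\dot x$ wherever $|\bv|\ge100\rho^2$. The rest of the crossing lies in a bounded number of discs of radius $C\rho$, and~\eqref{e:crofton} proves the claim.

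It follows that $f(0)\ge1$, and that $f\ge\rho/8$ wherever $x\le x_*/2$. Let $B$ be the set of times $t\le t_1$ with $x>x_*/2$. On $B$ we have $\ell\le C\rho$. So $|f|\le C\rho$ there, and $|\tau|\le C\eps\rho$ by~\eqref{e:local}. We show below that
\begin{equation}\label{e:fast}
 |\bw|\ge\kappa\rho^2\quad\text{on }B .
\end{equation}
Then $B$ has measure at most $C/\rho$, and $\int_BdJ^*\le C\eps J^*(t_1)$. With~\eqref{e:Nsmall} and~\eqref{e:tail}, this gives
\[
 N\ge1+\frac\rho8\bigl(J^*(t_1)-1\bigr)-C\eps\rho\,J^*(t_1)\ge\frac12 .
\]

\noindent\textbf{Proof of~\eqref{e:fast}.}
Suppose that $|\bw|/\rho^2\to0$ at times $t_0\in B$, along a sequence of parameters with $\eps\to0$. Put the origin at $S_2$. Divide lengths by $\rho$, the fields by $\rho^2$, and $H-H(S_2)$ by $\rho^3$. By~\eqref{e:XT}, along a subsequence the rescaled $\bv$ and $\bw$ converge locally uniformly to one Hamiltonian field. One of its components is a function of $X$ with simple zeros, and the other is a function of $\Theta$ with zeros of order at most two. So its equilibria are centers, saddles or cusps, and the last two kinds are limits of saddles.

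The points $\bx(t_0)$ converge to such an equilibrium $Z$. Consider each rescaled crossing from the last time before $t_0$ at which it is at distance $1$ from $\bx(t_0)$. These arcs have bounded length by~\eqref{e:crofton}, so the rescaled Hamiltonian tends to zero on them. Hence $Z$ is a non-isolated point of the zero level, and it is not a center.

Thus $Z$ is a limit of saddles with $x>0$, that is, of translates of $S_2$. The values of $H$ at distinct translates differ by at least $2\pi b_0$. So $Z$ is the origin.

The arcs therefore enter a small disc about $Z$ twice: once before $t_0$, and once on the tail. Each time they follow an incoming branch of the zero level, and by Corollary~\ref{c:once} the two branches are different. So $Z$ is a saddle, and the first branch is opposite to the tail.

In the swapped coordinates, this branch is tangent to a ray $\xi=k\eta$, $\eta>0$, with $0<k\le1$. The ray points away from the left side of $\Omega$, and the saddle is at distance at least $b_0$ from the top side. So the crossing visits $\Omega\cap\{\eta>0\}$. But it meets this cell only along the separatrix described above, where $\eta<0$. This contradiction proves~\eqref{e:fast} and Lemma~\ref{l:small}.\qed

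\begin{appendices}

\section{Reduction to a planar flow: details}\label{a:reduction}
We prove Proposition~\ref{p:reduction}. The construction is the usual Lyapunov--Perron one; see~\cite{CKZ} for sharp results of this kind for damped second order equations.

Let $Kf(t)=\eps^{-1}\int_{-\infty}^te^{(t'-t)/\eps}f(t')\,dt'$. The solutions with $\bx(0)=\bx_0$ and bounded velocity are the fixed points of
\[
 \bx(t)=\bx_0+\int_0^tK\bv(\bx)\,dt',\qquad t\le0 .
\]
For the norm $\sup e^{2t}|\bx(t)|$, the operator $K$ has norm at most $(1-2\eps)^{-1}<2$, and integration has norm at most $1/2$. Also $\|D\bv\|=|s|+|c|\le1$. So the right side is a contraction. It remains one for exponents near $2$, and therefore the fixed point depends in a $C^1$ way on $(\bx_0,a,b)$ \cite{VG}.

Put $\bw(\bx_0)=\dot\bx(0)$. By uniqueness, these solutions are the orbits of $\bw$, and $\bw$ has the symmetries of~\eqref{e:MR}. The linearized integral equation preserves the bound $\|\partial\bx(t)/\partial\bx_0\|\le e^{2|t|}$. This gives $\|D\bw\|\le(1-2\eps)^{-1}<2$.

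Given any solution on $t\ge0$, extend it to a $C^2$ function $\bx$ on $\R$ that is constant for $t\le-1$. The equation
\[
 {\bf u}(t)=-\int_t^\infty K\bigl(\bv(\bx+{\bf u})-L\bx\bigr)\,dt'
\]
defines a contraction for the norm $\sup_{\R}e^{2t}|{\bf u}(t)|$. For its fixed point, $\bx+{\bf u}$ solves~\eqref{e:MR} and has velocity $O(e^{2|t|})$ as $t\to-\infty$. Since $2<1/\eps$, this velocity equals $K\bv$ and is bounded. This proves the exponential convergence.

Along an orbit, the derivative $\Xi$ of the flow satisfies both $\dot\Xi=A\Xi$, with $A=D\bw$, and $L\Xi=D\bv\,\Xi$. So $A$ is smooth in $t$, and $\eps(\dot A+A^2)+A=D\bv$. Write $A=\tau+A_0$ with $A_0$ traceless. Then
\[
 \eps\dot A_0+(1+2\eps\tau)A_0=D\bv,\qquad \eps\dot\tau+\tau=\eps(\det A_0-\tau^2).
\]
Since $1+2\eps\tau\ge1-4\eps>0$, the matrix $A_0$ is a weighted integral of past values of $D\bv$. So it has the stated form, and~\eqref{e:ric} holds. The right side of the equation for $\tau$ is at most $4\eps$ in modulus, so $|\tau|\le4\eps$. Moreover $|p|\le2-|\tau|$. For $\tau\in[-2,-0.6]$ this gives
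\[
 \eps\dot\tau\ge|\tau|-\tfrac14\bigl(\tau^2+(2-|\tau|)^2\bigr)\ge0.02 .
\]
As $\tau$ is bounded in the past, $\tau\ge-0.6$.

Comparing the two variational equations in $a$ gives the equation in~\eqref{e:z}. Since $\eps\|A\|\le2\eps<1/2$, it implies $|\bz|\le2$ and then $|\bz-(0,1)|\le4\eps$. The same argument applies to $\partial_b\bw$.

Part 3 is Fenichel's theorem~\cite{F}, as applied in~\cite{RJM} and~\cite[Proposition~3.1]{LO}. The slow manifold found there consists of solutions with bounded velocity, so it is the graph of $\bw$.\qed

\section{Absence of trapping}\label{a:trap}
We prove Proposition~\ref{p:notrap}. For any solution of~\eqref{e:MR}, the function $W=\dot\bx\wedge\ddot\bx$ satisfies
\begin{equation}\label{e:W}
 \dot H=\bv\wedge\dot\bx=-\eps W,\qquad \eps\dot W+W=\dot\bx\wedge D\bv\,\dot\bx=c|\dot\bx|^2-2s\dot x\dot y .
\end{equation}
At a zero of $W$ on a nonconstant orbit, $\dot\bx$ is parallel to $\bv$. So $\dot W$ has the sign of $\mathcal K$ there.

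It suffices to exclude periodic orbits and cycles. The statement on bounded orbits then follows from the Poincar\'e--Bendixson theorem. There are then no traps, because the stable separatrices have zero area. If $a+b>1$, there are no equilibria and hence no periodic orbits. So let $a+b<1$.

Suppose that a periodic orbit or a cycle exists. By~\eqref{e:sides} and the symmetries, we may assume that $\Omega$ contains a nonconstant orbit of one of three kinds: a periodic orbit, a homoclinic loop of $S_1$ (if $a>0$), or a connection from $S_1$ to $S_2$ (if $a=0$). In the last case $H(S_1)=H(S_2)$. In all cases
\begin{equation}\label{e:intW}
 \int W\,dt=0 ,
\end{equation}
where the integral is over a period or over $\R$. We show that the orbit lies in the region $\mathcal D$ of Lemma~\ref{l:convex}.

\medskip\noindent\textbf{Horizontal and vertical barriers.}
Let $x_\pm$ and $y_\pm$ be the extreme values of the coordinates on the closure of the orbit. This closure is invariant, so $w_1=0$ at its points with $x=x_\pm$. By Lemma~\ref{l:barrier}, $v_1(x_\pm,y)\le0$ for some $y\in[y_-,y_+]$. In the same way, $v_2(x,y_\pm)\le0$ for some $x\in[x_-,x_+]$. Hence
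\[
 \cos x_\pm\sin y_+\ge b,\qquad -\sin x_-\cos y_\pm\ge a .
\]
In particular, $\cos x\ge b$ and $\cos y\ge a$ on the orbit.

With $u=x_-+\pi/2$ and $u'=\pi/2-y_+$, two of these inequalities read
\[
 \sin u\cos u'\ge b,\qquad \cos u\sin u'\ge a .
\]
Equality holds in both for the corresponding coordinates $u_1,u_1'$ of $S_1$, and $u_1+u_1'=\Theta_0$. Adding the inequalities gives $u+u'\ge\Theta_0$. If $u<u_1$, the first one forces $u'<u_1'$. If $u'<u_1'$, the second one forces $u<u_1$. Both cases contradict $u+u'\ge\Theta_0$. So $x\ge x(S_1)$ and $y\le y(S_1)$ on the orbit, which means $|\xi|\le\eta$. In particular $\eta>0$.

\medskip\noindent\textbf{Oblique barriers.}
We improve this to $|\xi|\le k\eta$. If $a=0$, then $k=1$, so let $a>0$. By~\eqref{e:XT}, $L\xi=-m_2\eta$ and $L\eta=-m_1\xi$, where
\[
 \frac{m_1}{\cos X_0}=\frac{\sin(\xi/2)}{\xi/2}\Bigl(\cos\frac\xi2-\tan X_0\sin\frac\xi2\Bigr),\qquad
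 \frac{m_2}{\cos\Theta_0}=\frac{\sin(\eta/2)}{\eta/2}\Bigl(\cos\frac\eta2-\tan\Theta_0\sin\frac\eta2\Bigr).
\]
We have $|X|\le\arccos a+\arccos b<\pi-|X_0|$, so $0<m_1\le1$. Also $m_2\le k^2m_1$. This is trivial if $m_2\le0$. If $m_2>0$, then $\eta<\pi$, and it follows from the two formulas, since $|\xi|\le\eta$ and $|X_0|\le\Theta_0$.

Suppose that $k'=\sup|\xi|/\eta$ lies in $(k,1]$. The supremum is attained, because on a homoclinic loop the ratio tends to $k$ at both ends. So one of the functions $u=k'\eta\mp\xi\ge0$ vanishes together with its derivative. But
\[
 Lu=\pm k'm_1u\pm(m_2-k'^2m_1)\eta ,
\]
and the last term never vanishes. This contradicts Lemma~\ref{l:barrier}. So the orbit lies in $\mathcal D$.

\medskip\noindent\textbf{Conclusion.}
By Lemma~\ref{l:convex} and~\eqref{e:W}, $\dot W>0$ at every zero of $W$. On a periodic orbit this contradicts~\eqref{e:intW}.

On a separatrix, \eqref{e:intW} forces $W<0$ near $t=-\infty$, so the orbit initially turns to the right. It leaves $S_1$ tangent to the ray $\xi=-k\eta$, $\eta>0$. In the $(x,y)$-plane, the sector $|\xi|\le k\eta$ lies to the left of this ray. So the orbit leaves the sector, which is again a contradiction.\qed

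\section{Sharpness of the thresholds}\label{a:sharp}
We prove Proposition~\ref{p:sharp}.

\medskip\noindent\textbf{Strong forcing.}
On $I'$ there are no equilibria. By Lemma~\ref{l:small}(1) and Proposition~\ref{p:reduction}(3), for small $\eps$ the maps $P_a$ form a $C^1$ path of $C^4$ circle diffeomorphisms, and $|m-\alpha|\le C\eps$. So the rotation numbers at the two ends of $I'$ differ. Herman~\cite{H} proved that along a $C^1$ path of $C^r$ circle diffeomorphisms, $r\ge3$, with different rotation numbers at its ends, the rotation number is irrational on a set of positive measure. This gives part 2.

\medskip\noindent\textbf{Passing a corner when $\eps>1/4$.}
We work with~\eqref{e:MR} in $\R^4$, for $a=0$ and fixed $\eps\in(1/4,1/2)$. Let $\lambda$ be the positive root of $\eps\lambda^2+\lambda=1$, and let $-\sigma\pm i\omega$ be the roots of $\eps\mu^2+\mu=-1$. Then $\omega\ne0$ and $\nu:=\sigma/\lambda>1$.

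Let $\psi$ be the solution of $L\psi=\sin\psi$ that leaves $0$ at $t=-\infty$ and first reaches $\pi/2$ at $t=0$. Its energy decreases, so $\psi\to\pi$. For ${\bf u}\in\R^3$, solve
\begin{equation}\label{e:chi}
 L\chi=-\chi\cos\psi+u_3,\qquad (\chi,\dot\chi)(0)=(u_1,u_2),
\end{equation}
and put $M({\bf u})=\lim_{t\to\infty}e^{-\lambda t}\chi(t)$. Let $\chi_0$ be the solution with $u_3=1$ that is bounded at $-\infty$, and let $V=(\chi_0,\dot\chi_0)(0)$.

The number $M(V,1)$ is also defined at $\eps=1/4$, and it is continuous in $\eps$. At $\eps=1/4$ we have $\chi_0(-\infty)=1$, and Lemma~\ref{l:barrier} excludes a first zero of $\chi_0$. So $\chi_0>0$. Since $M(V,1)=0$ would force $\chi_0\to-1$, we get $M(V,1)>0$. Choose $\eps_1\in(1/4,1/2)$ so that this persists for $\eps<\eps_1$.

Now let $(\xi,\eta)$ denote $(y+\frac\pi2,\,x-\frac\pi2)$ near the vertex $(\frac\pi2,-\frac\pi2)$, and $(x-\frac\pi2,\,y-\frac\pi2)$ near the vertex $(\frac\pi2,\frac\pi2)$. In both cases
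\[
 L\xi=\cos\eta\sin\xi+f_1,\qquad L\eta=-\cos\xi\sin\eta+f_2 ,
\]
with $(f_1,f_2)=(0,b)$ at the first vertex and $(b,0)$ at the second. Let $b\to0$, and let $\delta$ be a positive power of $b$. Suppose that at $t=0$
\[
 \eta=-\tfrac\pi2,\qquad \dot\eta\to\dot\psi(0),\qquad \delta^{-1}(\xi,\dot\xi,f_1)\to{\bf u},\qquad M({\bf u})>0 .
\]
We claim that $\xi$ reaches $\pi/2$ at a time $T=\lambda^{-1}|\log\delta|+T_0+o(1)$, and that
\begin{equation}\label{e:corner}
 \dot\xi(T)\to\dot\psi(0),\qquad (\eta,\dot\eta)(T)=e^{-\sigma T}\bigl(R(e^{i\omega T})+o(1)\bigr)+f_2\bigl(V+o(1)\bigr).
\end{equation}
Here $T_0$ is a constant and $R:\mathbb C\to\R^2$ is a real linear isomorphism.

On a bounded interval $[0,t_0]$ we have $\eta\to\psi-\pi$ and $\xi/\delta\to\chi$. Afterwards, while $\xi$ and $\eta$ are small, the equations read
\[
 L\xi=\bigl(1+O(\xi^2+\eta^2)\bigr)\xi+f_1,\qquad L\eta=-\bigl(1+O(\xi^2+\eta^2)\bigr)\eta+f_2 .
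\]
For large $t_0$, both $\xi$ and $\dot\xi$ are positive at $t_0$. So $\xi$ grows exponentially, while $|\eta|\le Ce^{-\kappa t}+Cb$. It follows that $T=O(|\log b|)$ and $\xi(T+t)\to\psi(t)$.

The integral of $\xi^2+\eta^2$ over $[t_0,T-t_0]$ therefore tends to zero as first $b\to0$ and then $t_0\to\infty$. By Gronwall's inequality, the equations with constant coefficients give the leading terms on this interval. These are $\delta M({\bf u})e^{\lambda t}$ for $\xi$, and $f_2$ plus a nonzero damped oscillation for $\eta$. On $[T-t_0,T]$, the function $\eta$ obeys the linear equation~\eqref{e:chi} to leading order, with $u_3=f_2$. This proves the claim.

The argument is uniform under small changes of the limits of the initial data. Such changes affect only $T_0$ and $R$.

\medskip\noindent\textbf{Two drift directions.}
Let $R$ and $T_0$ be those for ${\bf u}=(V,1)$. Choose a point $V'$ on the ellipse $R(\{|\zeta|=1\})$ with $M(V',0)>0$. Choose a sequence $b\to0$ along which $R(e^{i\omega(\lambda^{-1}|\log b|+T_0)})=V'$. For a small fixed $h>0$, consider the set of initial data
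\[
 \mathcal B=\bigl\{x=0,\ |\dot x-\dot\psi(0)|\le h,\ |b^{-\nu}(y+\tfrac\pi2,\dot y)-V'|\le h\bigr\}.
\]
Apply~\eqref{e:corner} at the first vertex, with $\delta=b^\nu$. There $e^{-\sigma T}=O(b^{\nu^2})=o(b)$. So the solution reaches $y=0$ with $(x-\frac\pi2,\dot x)=b(V+o(1))$ and $\dot y\to\dot\psi(0)$. Apply~\eqref{e:corner} at the second vertex, with $\delta=b$. The solution reaches $x=\pi$ with $(y-\frac\pi2,\dot y)=b^\nu(V'+o(1))$ and $\dot x\to\dot\psi(0)$.

For small $b$ in the sequence, the flow thus maps the compact set $\mathcal B$ into the relative interior of its translate by $(\pi,\pi)$. The same holds for all $a$ close to $0$. So an open set of solutions drifts with slope $1$. The reflection $y\mapsto\pi-y$ gives an open set with slope $-1$. This proves part 1.\qed

\end{appendices}

\end{document}
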